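# Existence of the Nonequilibrium Phase Transition in Directed Sandpiles with Height and Slope Rules

Claude

*Autonomous unpublished manuscript*

## Abstract

Lübeck, Tadić and Usadel observed numerically that a directed sandpile with toppling probability $p$ and critical slope $\sigma_c$ acquires a finite average slope when $p$ is lowered. We prove that their automaton has this transition on a long cylinder of any fixed width, for every $\sigma_c\ge4$. On the $L\times L$ lattice we prove that the slope vanishes above the threshold of $(2+1)$-dimensional directed site percolation, about $0.3446$. The value measured for $\sigma_c=8$ is $0.293$. We also prove that both phases exist on the $L\times L$ lattice if a relaxation cannot trigger topplings at the foot of a wall higher than an arbitrary fixed $K$, or if only sites that receive a grain may topple. The sloped phase of the unmodified automaton on the $L\times L$ lattice at fixed $p>0$ remains unproved.

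## I. INTRODUCTION

Slowly driven systems with threshold dynamics can settle into steady states with avalanches of all sizes, a phenomenon known as self-organized criticality [1]. In sandpile automata the threshold is placed either on the height of a column or on the height difference between neighbours. The first choice gives a flat pile, as in the exactly solved directed model of Dhar and Ramaswamy [2]. The second gives an inclined one.

Lübeck, Tadić and Usadel (LTU) combined a slope rule with a height rule that acts with probability $p$ [3,4]. Their simulations for $\sigma_c=8$ show a finite average slope below $p_c=0.293\pm0.002$ and none above it.

Later theory dealt with "sticky" sandpiles, which have no slope rule. Tadić and Dhar [5] argued from mass balance that their directed model has a steady state only down to the threshold of $(1+1)$-dimensional directed percolation (DP). That transition was studied further in Ref. [6]. For undirected sticky models, time serves as the preferred direction of the percolation problem [7,8]. We borrow both ideas. These models have no stationary sloped phase, and we know of no proof of either phase of the LTU automaton for $0<p<1$. The automaton is not Abelian, and its height rule can lift grains up arbitrarily high walls.

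In Section II we define a family of models that contains the LTU automaton. Section III introduces the order parameter and states the results. In Section IV we establish the sloped phase by balancing quadratic and exponential functions of the heights, a standard technique in the study of queues [9]. In Section V we establish the flat phase by comparison with DP.

## II. MODEL

The sites are $x=(i,j)$, with rows $1\le i\le L$ and $j$ taken modulo $W\ge2$. The lower neighbours of $(i,j)$ are $(i+1,j)$ and $(i+1,j+1)$. The heights $h(x)$ are nonnegative integers, and row $L+1$ is a sink held at height zero. We fix an integer $\sigma_c\ge4$ and $0<p\le1$. A site $x$ is *stable* if $h(x)-h(y)\le\sigma_c-1$ for both lower neighbours $y$.

A grain is added at a uniformly chosen site of row 1, which becomes *active*. In each step all active sites perform two stages in parallel.

1. *Slope stage.* The site drops grains one at a time along bonds of slope at least $\sigma_c$, taking its own drops into account, until it is stable. It alternates when both bonds qualify, starting on a random side.
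2. *Height stage.* If the site is *tested* and now has $h\ge2$, it tosses a coin. With probability $p$ it *topples* and gives one grain to each lower neighbour.

We speak accordingly of slope grains and height grains. A site that loses a grain is said to *relax*, and its upper and lower neighbours are active in the next step. When no site is active, the next grain is added. The order of the stages is that of Ref. [4]. The sink and the random starting side are our conventions.

An active site $z$ is tested if it has just received a grain, or if some neighbour $v$ that has just relaxed satisfies, at the start of the step,
$$h(v)\le h(z)+K .\tag{1}$$

- For $K=\infty$ all active sites are tested. This is the LTU automaton.
- For finite $K\ge\sigma_c-1$, a test is omitted only at the foot of a wall higher than $K$.
- For $K=-\infty$ only receivers are tested. This is the model of Ref. [5] with the slope rule added.

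In any step the active sites lie in rows of one parity, so no site both loses and receives grains. The slopes of a site can rise only through an event that activates it. Hence all inactive sites are stable at the start of each step. Between avalanches we therefore have
$$h(y)\ge h(x)-n(\sigma_c-1)\quad\text{if $y$ is $n$ downward steps from $x$}.\tag{2}$$
In particular $h(i,j)\le(\sigma_c-1)(L+1-i)$. The configurations between avalanches form a finite Markov chain, and avalanches have bounded duration because grains only move downward.

We write $\Pr$ and $\mathrm E$ for an arbitrary stationary state. Averaging over horizontal shifts, which changes no row average, we take it to be translation invariant. Conservation of grains then gives
$$\mathrm E[\text{grains lost by a given site per addition}]=1/W.\tag{3}$$
An avalanche thus contains $L$ grain moves on average.

## III. NONEQUILIBRIUM PHASE TRANSITION

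Let $\bar h_i=\mathrm E\,h(i,j)$. The order parameter is the mean slope of the rows $b,\dots,L+1-b$,
$$\langle\sigma\rangle=\frac{\bar h_b-\bar h_{L+2-b}}{L+2-2b}.\tag{4}$$
The cutoff $b\ge1$ is fixed, and $b=21$ is the choice of Ref. [3]. By Eq. (2),
$$\bar h_1-2(b-1)(\sigma_c-1)\le(L+2-2b)\langle\sigma\rangle\le\bar h_b .\tag{5}$$

In directed site percolation on $\mathbb Z^d$, a site belongs to $\xi_{t+1}$ with probability $p$, independently, if one of its nearest neighbours belongs to $\xi_t$. Let $p_d<1$ be the survival threshold. Published estimates are $p_1\approx0.7055$ [5] and $p_2\approx0.3446$ [10]. The proofs do not use these numbers.

**Theorem 1 (slope regime).**

(i) *For every $K$, including $K=\infty$, the condition $pW\le1/40$ implies $\langle\sigma\rangle\ge\sigma_c-3-O(1/L)$.*

(ii) *Let $K<\infty$. Suppose that some $0<q<1$ and $s>0$ satisfy*
$$\Phi\equiv\alpha\left(1+3q^{-K-s-1}\right)+\left(1+\frac\alpha q\right)q^{\sigma_c-2-s}<1,\qquad \alpha=p\left(1+\frac1q\right).\tag{6}$$
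*Then $\mathrm E\,q^{h(1,j)}\le Cq^{sL}$ and $\langle\sigma\rangle\ge s-O(1/L)$, uniformly in $W$.*

**Theorem 2 (height regime).**

(i) *Let $K=\infty$ and $p>p_2$. There are constants $w(p)$ and $C(p,\sigma_c,b)$ such that, for all $W>w$ and $H\ge2$,*
$$\Pr[h(b,j)\ge H]\le C\,\frac{\ln H}{H},\qquad|\langle\sigma\rangle|\le C\,\frac{\ln^2L}{L}.\tag{7}$$
*For $p>p_1$ one may take $w=0$.*

(ii) *For every $K$ and $p>p_1$, $\langle\sigma\rangle\to0$ as $L,W\to\infty$.*

(iii) *For every $K$, every $W$ and $p>1/2$, $\bar h_1\le1/(4p-2)$.*

Condition (6) holds in the following three cases.

- For $0\le K<\infty$, put $M=K+\sigma_c$, $q=1-1/M$ and $s=\sigma_c-3$. Then $\alpha\le7p/3$ and $q^{-K-s-1}\le e$, so $\Phi\le q+\frac73(2+3e)p<q+24p$. Hence $p\le1/(24M)$ suffices.
- For $K=-\infty$ the term containing $K$ is absent. With $\sigma_c=8$, $q=0.6$ and $p\le0.33$ we have $\Phi<0.996$ at $s=0$, so some $s>0$ is admissible.
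- For $K=-\infty$ and any $p<1/2$, choose $q$ with $\alpha<1$. Then $s=\sigma_c-\mathrm{const}$ is admissible for all large $\sigma_c$.

Let $(0,p_-)$ be the largest such interval on which $\liminf_{L\to\infty}\langle\sigma\rangle>0$, and $(p_+,1]$ the largest on which $\langle\sigma\rangle\to0$. Clearly $p_-\le p_+$, and both phases exist when $p_->0$ and $p_+<1$. Table I collects the resulting bounds.

**TABLE I.** Proved bounds on the transition.

| Rule | Lattice | $p_-$ at least | $p_+$ at most |
|---|---|---|---|
| LTU ($K=\infty$) | any fixed $W$ | $1/(40W)$ | $p_1$ |
| LTU ($K=\infty$) | $W=L$ | no bound | $p_2$ |
| $0\le K<\infty$ | $W=L$ | $1/[24(K+\sigma_c)]$ | $p_1$ |
| $K=-\infty$, $\sigma_c=8$ | $W=L$ | $0.33$ | $p_1$ |
| $K=-\infty$, $b=1$, $\sigma_c\to\infty$ | any $W$ | $\frac12-o(1)$ | $\frac12$ |

## IV. CRITICAL SLOPE REGIME

The grains of a column occupy the *levels* $1,\dots,h$, and a grain in the sink has level zero. Let $m_e$ be the number of slope grains that cross the bond $e$ in a given step. Grains are indistinguishable, so we may stack the arrivals at a site in any order. We place the smaller batch of slope grains first, then the larger batch, then the height grains.

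**Lemma 1.** *Each slope grain descends at least $\sigma_c-2$ levels. The total descent of the slope grains in a step is at least $\sum_e[(\sigma_c-2)m_e+m_e^2/2]$.*

*Proof.* Suppose a site sends $m$ slope grains to $y$. The last one leaves from a level of at least $h(y)+m-1+\sigma_c$. The $l$th lowest therefore leaves from a level of at least $h(y)+m+\sigma_c-2+l$. Place it at level $h(y)+m_0+l$, where $m_0\le m$ is the number of grains stacked before this batch. It descends by at least $\sigma_c-2+m-m_0$.

For two batches $m\le m'$, the total excess over $\sigma_c-2$ per grain is at least
$$m^2+m'(m'-m)\ge(m^2+m'^2)/2.$$
Grains entering the sink along one bond leave from distinct levels of at least $\sigma_c$, which gives both bounds again. ∎

### A. Cylinders of fixed width

We prove Theorem 1(i). Define the deficit
$$d(i,j)=(\sigma_c-1)(L+1-i)-h(i,j).$$
The *gap* of a downward bond $x\to y$ is $d(x)-d(y)$. A site is stable exactly when both its gaps are nonnegative.

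Put $N_i=\sum_jd(i,j)$ and $G_i=N_i-N_{i+1}$ for $1\le i\le L$, with $N_{L+1}=G_0=G_{L+1}=0$. The gaps of row $i$ add up to $2G_i$. Let $f_i$ be the number of grains leaving row $i$ in a step, and set
$$X=\mathrm E\,d(1,j),\qquad Y=\mathrm E\sum_{\rm steps}\sum_em_e^2,\qquad Z=\mathrm E\sum_{\rm steps}\sum_if_i\,(G_{i-1}+G_{i+1}).$$
The sums run over one avalanche, and $G$ is evaluated at the start of each step. The quantity $Z$ bounds the walls that lie next to the activity.

**First balance.** Consider
$$Q=\tfrac12N_1^2+\sum_{i=1}^{L-1}N_iN_{i+1}.$$
An addition changes $Q$ by $\frac12-N_1-N_2\ge-2N_1$, and $\mathrm EN_1=WX$.

In a step, each row $i$ of the active parity has $N_i\to N_i+f_i$ and, if $i<L$, $N_{i+1}\to N_{i+1}-f_i$. The part of $\Delta Q$ linear in $f$ is
$$\sum_if_i(G_{i-1}+G_{i+1})+f_LN_L .$$
If $f_L>0$, row $L$ is stable after the step, so $N_L\ge-f_L$. The quadratic part is at least $-\sum_{i<L}f_i^2-\sum_if_if_{i+2}$. Therefore
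$$\Delta Q\ge\sum_if_i(G_{i-1}+G_{i+1})-2\sum_if_i^2 .$$

Each $f_i$ is the sum of $2W$ numbers $m_e$ and of $2W$ zeros or ones that count height grains. The Cauchy–Schwarz inequality and Eq. (3) give $\mathrm E\sum_{\rm steps}\sum_if_i^2\le4W(Y+L)$. Stationarity of $Q$ now yields
$$Z\le2WX+8W(Y+L).\tag{8}$$

**Second balance.** The sum of all levels is stationary. The mean total descent in an avalanche therefore equals $\bar h_1+1$, the mean level of the added grain.

Suppose $z$ topples. Let $\Gamma_z$ be the sum of its two gaps at the start of the step, and $m_z$ the number of slope grains it emits. Let $\mu$ and $\mu'$ count the slope grains received by its lower neighbours $y$ and $y'$. If $h'$ denotes the heights after the step, then
$$h'(z)=h(z)-m_z-2,\qquad h'(y)\le h(y)+\mu+2,$$
and similarly for $y'$. The two height grains leave from the levels $h'(z)+1$ and $h'(z)+2$. They arrive no higher than $h'(y)$ and $h'(y')$. Together they descend at least
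$$2(\sigma_c-2)-\left(3+\Gamma_z+2m_z+\mu+\mu'\right).\tag{9}$$

In the preceding step $z$ could only gain grains, and its lower neighbours could only lose them. We may thus replace $\Gamma_z$ by its value $\Gamma_z^-\ge\Gamma_z$ before that step, or before the addition in the case of the first step. Since $\Gamma_z^-\ge0$, the second bracket in Eq. (9) is then nonnegative. It is also determined before the coin is tossed. Its expected sum over topplings is therefore at most $p$ times its expected sum over all active sites and steps.

We bound that sum term by term.

- The mean number of activations is at most $1+4L$.
- The terms $2m_z+\mu+\mu'$ count each slope move at most four times, and contribute at most $4L$.
- At the site of addition, $\mathrm E\,\Gamma_z^-\le2X$.
- When a site of row $i$ relaxes, rows $i\pm1$ are stable at the start of that step. The values $\Gamma^-$ of its neighbours then add up to at most $2(G_{i-1}+G_{i+1})$. At most $f_i$ sites of row $i$ relax, so these terms contribute at most $2Z$.

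Together with Lemma 1 and Eq. (3), this gives
$$\bar h_1+1\ge(\sigma_c-2)L+\tfrac12Y-p\,(16L+3+2X+2Z).$$
Inserting $\bar h_1=(\sigma_c-1)L-X$ and Eq. (8), we find
$$X+\tfrac12Y\le L+1+p\,(16L+3+2X)+pW(4X+16Y+16L).$$
If $pW\le1/40$, then $p\le1/80$ and the terms in $Y$ can be dropped. What remains is $\frac78X\le\frac85L+\frac{83}{80}$, so $X\le2L+2$. Hence $\bar h_1\ge(\sigma_c-3)L-2$, and Eq. (5) completes the proof. ∎

### B. Arbitrary width

We prove Theorem 1(ii). Give a grain at level $k$ in row $i$ the weight $q^{k+si}$. Lifting a grain up a wall then costs at most its present weight, however high the wall is.

Define three mean total weights per avalanche:

- $A$ for grains arriving at lattice sites, including the added grain;
- $S$ for grains removed in slope stages;
- $R$ for grains removed in topplings.

Stationarity gives
$$A=S+R.\tag{10}$$

By Lemma 1, the weight of a slope grain at departure is at most $q^{\sigma_c-2-s}$ times its weight on arrival. On average one grain enters the sink, and its weight at departure is at most $q^{sL}$. Hence
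$$S\le q^{\sigma_c-2-s}A+q^{sL}.\tag{11}$$

A toppling removes $1+1/q$ times the weight of the top grain. Thus $R$ equals $\alpha$ times the expected sum, over all coin tosses, of the weight of the top grain. The tosses fall into three classes, according to the tossing site $z$.

1. The site has just emitted slope grains. Its top grain weighs $1/q$ times the last of them. This class contributes at most $S/q$.
2. It has emitted none, but has just received a grain. Its top grain is a fresh arrival, so this class contributes at most $A$.
3. It has done neither. Then a neighbour $v$ has just relaxed and satisfies Eq. (1). The top grain of $z$ weighs at most $q^{-K-s-1}$ times the last grain removed from $v$, whose level was $h(v)+1$. At most three neighbours of $v$ received nothing. This class contributes at most $3q^{-K-s-1}(S+R)$.

Consequently
$$R\le\alpha\left[S/q+\left(1+3q^{-K-s-1}\right)A\right].\tag{12}$$
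Equations (10)–(12) combine to
$$(1-\Phi)A\le(1+\alpha/q)\,q^{sL}.$$
The added grain alone gives $A\ge q^{1+s}\,\mathrm E\,q^{h(1,j)}$, which proves the first assertion. Jensen's inequality then gives $\bar h_1\ge sL-O(1)$, and Eq. (5) gives the second. ∎

## V. CRITICAL HEIGHT REGIME

By Eq. (2), a tall column stands above a wedge of tall columns. Topplings spread in this wedge at least as well as DP does. We show that frequent tall columns would produce more current than Eq. (3) allows.

We use two known properties of supercritical DP.

**(A)** For $d=1$ and $p>p_1$, the process started from one site satisfies $\mathrm E|\xi_t|\ge ct$ for some $c>0$ [11,14].

**(B)** For $d=2$ and $p>p_2$, there are $w$ and $c>0$ with the following property. For every $n\ge1$, the process confined to $\{0,\dots,n\}\times\{0,\dots,w\}$ and started at a corner survives $\lfloor e^{cn}\rfloor$ steps with probability at least $c$. For $p>p_1$ this holds with $w=0$.

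Property (B) is a standard consequence of the block theorem of Bezuidenhout and Grimmett [12,13], stated for site percolation in Sec. 4.1 of Ref. [14]. By that theorem the process in a strip of fixed width dominates, block by block, one-dimensional DP of density arbitrarily close to one. The strip is untilted because the lattice is symmetric. The corner seeds a block with positive probability. A contour that stops the block process by time $t$ must then either cut off this block or span the rectangle. By the Peierls estimate [11], these events have probabilities at most $1/2$ and $Cte^{-c'n}$, respectively.

We also need to know that activity reaches a prescribed site. Put $\kappa=2^b$.

**Lemma 2.** *Consider a run of additions, each followed by its avalanche. Suppose at least $\kappa$ of them fall on $(1,j)$, and the first $\kappa$ coins at each of the sites $(1,j),\dots,(b,j)$ are successes. Then $(b,j)$ topples during the run, for every $K$ and every initial configuration.*

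Here each site draws its coins from its own independent sequence. The condition on the coins thus has probability $p^{b\kappa}$ and is independent of the additions.

*Proof.* Take two successive occasions on which a site receives grains. If it tosses no coin in between, it loses grains only in slope stages, which leave at least $\sigma_c-1$ behind. It therefore has $h\ge2$ when it is tested after the second occasion, and tosses a coin then.

Thus $2r$ occasions produce at least $r$ tosses. Each successful toss at $(i,j)$ delivers a grain to $(i+1,j)$. By induction, $(i,j)$ topples at least $2^{b-i}$ times. ∎

### A. The LTU automaton

We prove Theorem 2(i). Let $x=(b,j)$ and $n=\lceil c^{-1}\ln H\rceil$, and define
$$B=\{(b+a+a',\,j+a'):\ 0\le a\le n,\ 0\le a'\le w\}.$$
Since $W>w$, this is a copy of the rectangle in (B), with corner $x$. It suffices to treat $H$ so large that $(\sigma_c-1)(n+w)\le H/2$. If $h(x)\ge H$, Eq. (2) shows that $B$ lies above the sink and that all its heights are at least $H/2$.

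Make $\kappa W$ additions. The number that fall on $(1,j)$ is binomial with median $\kappa$. By Lemma 2, $x$ topples with probability at least $p^{b\kappa}/2$.

From the first such toppling on, assign a fresh coin to every site and step. These coins define a DP process $\xi_t$ in $B$ with $\xi_0=\{x\}$. It survives $H$ steps with probability at least $c$. In that event there are two possibilities.

- Some height in $B$ falls below 2 during the run. That site has then lost at least $H/2-1$ grains.
- No height in $B$ falls below 2. All neighbours of a relaxing site are tested, so by induction every site of $\xi_t$ topples $t$ steps after $x$. There are then at least $H$ topplings in $B$.

In either case the sites of $B$ emit at least $H/2-1$ grains. By Eq. (3) they emit $\kappa|B|$ grains on average during the run. Hence
$$\Pr[h(x)\ge H]\;\tfrac12p^{b\kappa}\,c\,(H/2-1)\le\kappa(n+1)(w+1).\tag{13}$$
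This is the tail bound in Eq. (7). Summing it over $H\le\sigma_cL$ gives $\bar h_b\le C\ln^2L$, and Eq. (5) completes the proof. ∎

### B. Arbitrary $K$

For general $K$ we can rely only on the downward spread of topplings. We therefore show that even a very short run of additions would start a large cluster.

*Proof of Theorem 2(ii).* Fix $0<\delta<1$ and make $\lceil\delta W\rceil$ additions. For large $W$, each site then emits at most $2\delta$ grains on average.

As $W\to\infty$, the numbers of additions at $m$ given sites tend to independent Poisson variables of mean $\delta$. The hypotheses of Lemma 2 for different $j$ thus become independent, each with the same positive probability. We can therefore fix $m=m(\delta)$ such that, for large $W$, at least one of any $m$ given sites of row $b$ topples with probability at least $1/2$.

Let $I$ consist of $n$ consecutive sites of row $b$. Let $B$ be the set of sites at most $n$ downward steps from $I$, and $J$ its last row. Then $|B|\le2n(n+1)$ and $|J|\le2n$. Take $H\ge2n\sigma_c$ and define two events:

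- $\mathcal E$: at least $m$ sites of $I$ initially have $h\ge H$.
- $\mathcal F$: some site of $B$ emits more than $H/2-2$ grains during the run.

Markov's inequality gives $\Pr[\mathcal F]=O(n^2/H)$.

On $\mathcal E$, one of the tall sites topples with probability at least $1/2$. From the first such toppling, fresh coins define a downward DP cluster $\xi_t$ in row $b+t$. Unless $\mathcal F$ occurs, every site within $n$ steps below the tall site keeps $h\ge2$. Receivers are always tested, so the whole cluster topples down to row $b+n$.

Comparing with the mean emission of $J$, and using (A) and $|\xi_n|\le n+1$, we obtain
$$\tfrac12\,cn\Pr[\mathcal E]-(n+1)\Pr[\mathcal F]\le4n\delta .$$
The mean number of tall sites in $I$ is at most $m+n\Pr[\mathcal E]$. Therefore
$$\Pr[h(b,j)\ge H]\le\frac mn+\frac{8\delta}c+O\!\left(\frac{n^2}H\right).\tag{14}$$

Given $\varepsilon>0$, choose $\delta$, then $n$, then $H$, so that the right side is below $\varepsilon$. For large $L$ and $W$ this gives $\bar h_b\le H+\varepsilon\sigma_cL$. By Eq. (5), $\langle\sigma\rangle\to0$. ∎

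*Proof of Theorem 2(iii).* Consider an addition to a column of height $h$ in row 1, together with the step that follows it. The mean change of $h^2$ is at most $1-(4p-2)h$, also for $h=0$. All other events can only lower the heights of row 1. Stationarity of $\sum_jh(1,j)^2$ gives $(4p-2)\bar h_1\le1$. ∎

## VI. CONCLUSIONS

The transition reported in Ref. [3] exists for the original rules on every cylinder of fixed width. It exists on the square lattice for every finite wall cutoff $K\ge0$, however large, and for the testing rule of Ref. [5]. For small enough $p$ the limiting slope is at least $\sigma_c-3$, within two units of its largest possible value.

For the original rules on the square lattice, the transition point cannot exceed $p_2\approx0.3446$, whatever the value of $\sigma_c$. The reason is that relaxations also trigger tests at upper neighbours, so activity percolates in two space dimensions and in time. This explains why the measured transition lies so far below the threshold $0.7055$ of Ref. [5].

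When only receivers are tested, the slope for $\sigma_c=8$ is still positive at $p=0.33$. For that rule the critical point of the full-depth slope ($b=1$) tends to exactly $1/2$ as $\sigma_c\to\infty$. The upper bound $1/2$ uses the first row and is not claimed for $b>1$.

We have not proved a positive slope for $K=\infty$ and $W=L$ at fixed $p>0$. There Theorem 1(i) covers only $p\le1/(40L)$. The obstacle is the third class of tosses in Eq. (12): a grain running along the top of a wall can dislodge grains of much larger weight at its foot. The equality $p_-=p_+$ at fixed $\sigma_c$, the continuity of the transition and its exponents also remain open.
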